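\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lm}{\lambda_{\max}}

\begin{document}

\title{OPTIMAL TRANSLATION BETWEEN QUATERNIONIC AND COMPLEX\\
QUANTUM MECHANICS IN ODD AND EVEN DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The odd dimensional rules of De Leo and Rotelli place $2n-1$ complex states,
together with one spurious scalar, in $n$ quaternionic components with a complex
geometry. We extend these rules to the quaternionic geometry, where the scalar is
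not needed, and to any number $D$ of complex states. We then prove that they are
essentially optimal among all translations of preparations and measurements,
including nonlinear ones with unlimited shared randomness. The best fidelity is
$D/2n+o(1)$, and for $n\le D<2n$ it is $D/2n+\Theta(\sqrt{2n-D}/n)$. In particular
the overlapping dimension $2n-1$ is minimal for exact translation, up to an
additive absolute constant. The same law governs the translation from complex to
real quantum mechanics, and its leading term is unchanged by $o(n/\log n)$ bits of
classical communication.
\end{abstract}

\keywords{quaternions, quantum mechanics, dimension witnesses}
\maketitle

\section{Introduction}

Quaternionic quantum mechanics (QQM) makes contact with complex quantum mechanics
(CQM) most directly when its scalar product is projected onto $\C$. This is the
complex geometry of Rembieli\'nski and of Horwitz and Biedenharn~\cite{rem,hor}.
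The symplectic rule
\begin{equation}\label{symp}
 z+j\tilde z\quad\Longleftrightarrow\quad\binom{z}{\tilde z}
\end{equation}
then identifies $\Hq^n$ with $\C^{2n}$. De Leo and Rotelli~\cite{even} observed
that the barred operators, $(q\mid i)\psi=q\psi i$, extend this identification to
all complex matrices of even order.

They subsequently reached the odd orders~\cite{odd}. A complex matrix of order
$2n-1$ becomes one of two {\em overlapping} quaternionic blocks of order $n$,
acting on the vectors
\begin{equation}\label{over}
 (q_1,\dots,q_{n-1},z)^T,\qquad q_a\in\Hq,\quad z\in\C .
\end{equation}
The remaining direction $(0,\dots,0,j)^T$ is a spurious scalar. De Leo later
described such blocks as having half-integer dimension~\cite{half}.

These rules leave two matters unsettled. First, they depend on the complex
geometry. In QQM with a quaternionic geometry~\cite{adl}, the vectors $x$ and $xq$
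represent the same state for every unit quaternion $q$, and $\Hq^n$ has only $n$
distinguishable states. The rule (\ref{symp}) still simulates this theory with $2n$
complex states~\cite{fs,gray}, just as Stueckelberg's rule simulates CQM with $2n$
real states~\cite{stu}. Second, nothing in the rules shows that two complex states
per quaternionic state are necessary. A more ingenious translation might be cheaper,
particularly if small errors are tolerated.

To ask this precisely, let $(\K,\F)$ be one of the pairs $(\Hq,\C)$, $(\C,\R)$,
$(\Hq,\R)$, and let $n\ge2$. A state is a unit vector $x\in\K^n$. A measurement is a
finite family $E=(E_a)$ of positive $\K$-linear operators with sum $1$. A
{\em translation of dimension $D$} assigns to each $x$ a density matrix
$\rho_{x,\lambda}$ on $\F^D$, and to each $E$ a measurement $(M_a^{E,\lambda})$ on
$\F^D$. Here $\lambda$ is a random variable, independent of $x$ and $E$, shared by
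the preparer (Alice) and the measurer (Bob). The assignments are only required to be
measurable. They need not be linear, and $M_a^{E,\lambda}$ may depend on the whole of
$E$. The translation predicts
\[
 p(a|x,E)=\E_\lambda\tr\bigl(\rho_{x,\lambda}M_a^{E,\lambda}\bigr).
\]
It has {\em fidelity} $\varphi$ if these are, for all $x$ and $E$, the probabilities
of the state
\begin{equation}\label{noisy}
 \varphi\,xx^\dagger+(1-\varphi)\,\frac{1-xx^\dagger}{n-1}.
\end{equation}
Let $\varphi_{\max}$ be the supremum of the attainable fidelities.

We recall what was known. Discriminating $n$ orthogonal states gives
$\varphi_{\max}\le D/n$~\cite{bnv}. When the two theories use the same field, Bernal
{\em et al.}~\cite{bern} attain this bound by projecting onto a random
subspace.\footnote{This settles the question for the complex geometry. If the scalar
is refused, so that $2n-1$ complex states must fit into $n-1$ quaternionic
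components, the best fidelity is $(2n-2)/(2n-1)$.} Between different fields the bound
is empty throughout the range $n\le D<2n$. In that range, counting independent
observables gives $D\ge(\sqrt2-o(1))n$ for an exact translation without shared
randomness. The determinant witnesses of Batle and Bednorz~\cite{bat} rest on this
count, and $\sqrt2$ is also the gap found by Lee, Wei and de Wolf between real and
complex positive semidefinite rank~\cite{lww}. Rank counts do not survive shared
randomness. Separations of real from complex systems of the same small dimension
appear in Refs.~\cite{nav,ell}, and Elliott~\cite{ell} asks how robust such a
separation is. The network tests of Ref.~\cite{ren} address a different question, the
composition of systems of unrestricted dimension.

The quantity that decides the matter is the ratio of {\em real} dimensions. Put
\[
 \kappa=\dim_\R\K,\qquad m=\kappa n,\qquad d=D\dim_\R\F,\qquad \delta=d/m .
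\]
Throughout, $C$ denotes an absolute constant which may change from line to line, and
$f\lesssim g$ means $f\le Cg$.

\begin{theorem}
Let $d<m$.
\begin{itemize}
\item[(a)] The optimal fidelity satisfies
\begin{equation}\label{main}
 \delta\le\varphi_{\max}\le\delta+C\sqrt{\frac{1-\delta}{d}},
 \qquad\text{and also}\qquad
 \varphi_{\max}\le\delta+\frac1n+\frac{28}{\sqrt d}.
\end{equation}
For the pairs $(\Hq,\C)$ and $(\C,\R)$,
\begin{equation}\label{gain}
 \varphi_{\max}\ge\frac D{2n}+\frac{\sqrt{\min(D,2n-D)}}{5n}.
\end{equation}
For these pairs and $n\le D<2n$ we thus have
$\varphi_{\max}=D/2n+\Theta(\sqrt{2n-D}/n)$.
\item[(b)] Suppose that a translation, with errors of any kind, reproduces the
outcome of a uniformly random basis measurement on a uniformly random state with mean
total variation error at most $\varepsilon\le1$. Then
\[
 d\ge m\bigl(1-C\varepsilon\log(e/\varepsilon)\bigr)-C .
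\]
An exact translation therefore needs $d\ge m-C$. Conversely, $d\ge(1-\varepsilon)m$
allows error at most $\varepsilon$ for every state and measurement.
\item[(c)] If Alice may also send $b$ classical bits, the fidelity is at most
$\delta+C\sqrt{(b+\log n)\log n/n}$.
\end{itemize}
\end{theorem}

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
\ Translation\ &\ Discrimination bound\ &\ $\varphi_{\max}$, up to $o(1)$\ &
\ Exact at $D=$\ &\ Exactness needs $D\ge$\ \\ \hline
$\Hq^n\to\C^D$ & $D/n$ & $D/2n$ & $2n-1$ & $2n-C$\\
$\C^n\to\R^D$ & $D/n$ & $D/2n$ & $2n-1$ & $2n-C$\\
$\Hq^n\to\R^D$ & $D/n$ & $D/4n$ & $4n-3$ & $4n-C$\\ \hline
\end{tabular}
\end{center}

The constructions are elementary, and the main new content is the upper bounds. Our
test is a normalized form of the distributed cross-entropy score which Kretschmer
{\em et al.}~\cite{kre} introduced to bound classical messages. For a quantum message
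the score is the mean of the largest eigenvalue of a random matrix. We shall show that
the phase freedom $x\to xq$ forces the top of the spectrum of this matrix to be almost
$\kappa$-fold degenerate, whatever translation is used.

\section{Optimal Overlapping Translations}

We start with the triplet of Ref.~\cite{odd} and draw from it the rules for every
dimension. The rest of the section proves that these rules cannot be improved
appreciably.

\medskip\noindent{\em The triplet and the general rule.}
Every state of $\Hq^2$ has a representative $(z+j\tilde z,\,z')^T$ with $z'$ complex,
because its last component can be made real by a phase. For real $\alpha,\beta$ and
$p=p_1+jp_2$, use the rules
\[
 \binom{z+j\tilde z}{z'}\Longrightarrow
 \begin{pmatrix}z\\ \tilde z\\ z'\end{pmatrix},\qquad
 \begin{pmatrix}\alpha&p\\ \bar p&\beta\end{pmatrix}\Longrightarrow
 \begin{pmatrix}\alpha&0&p_1\\0&\alpha&p_2\\ \bar p_1&\bar p_2&\beta\end{pmatrix}.
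\]
The complex matrix is the compression to the triplet of the symplectic image of the
quaternionic one. Positivity, the identity and all expectation values are therefore
preserved. The scalar has been absorbed by the choice of phase.

The same argument applies to the space (\ref{over}), and to
$\K^{n-1}\oplus\F$ for each pair $(\K,\F)$. It gives the exact translations listed in
the table, without shared randomness. Compressions of this kind are familiar from the
representation of homogeneous cones by positive matrices~\cite{chua}.

For general $D$ we combine the choice of phase with the random projection of
Ref.~\cite{bern}. Regard $\K^n$ as a right $\F$-space, with the scalar product
projected onto $\F$. Fix an $\F$-subspace of dimension $D$, with orthogonal projector
$P$. The shared variable is a Haar random $\K$-unitary $U$.
\begin{itemize}
\item Alice chooses, as a function of $Ux$, a unit $q\in\K$ maximizing $|PUxq|$. She
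sends $\psi=PUxq/|PUxq|$.
\item Bob measures the operators $PUE_aU^\dagger P$ on the subspace.
\end{itemize}
The predictions are those of the state $\E\,U^\dagger\psi\psi^\dagger U$. By Haar
invariance this state commutes with every unitary fixing $x$, so it has the form
(\ref{noisy}). Since $|\langle Ux,\psi\rangle|\ge
\operatorname{Re}\langle Uxq,\psi\rangle=|PUxq|$, its fidelity satisfies
\begin{equation}\label{fid}
 \varphi\ge\E\max_{|q|=1}|Pxq|^2\ge\E|Px|^2=\delta ,
\end{equation}
where $x$ is now uniform on the sphere.

To obtain (\ref{gain}), write $\K=\F\oplus\iota\F$, with $\iota=j$ or $i$. Choose the
subspace $\K^r\oplus\F^t\oplus0$, where $t=\min(D,2n-D)$ and $2r+t=D$. On the $t$
middle components write $x_a=z_a+\iota\tilde z_a$, and put $S_1=\sum|z_a|^2$,
$S_2=\sum|\tilde z_a|^2$. Comparing only $q=1$ and $q=\iota$ in (\ref{fid}) gives
$\varphi\ge\delta+\frac12\E|S_1-S_2|$. The sum $S_1+S_2$ has mean $t/n$. It is
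independent of $S_1/(S_1+S_2)$, which has the law ${\rm Beta}(c,c)$ with
$c=\frac t2\dim_\R\F\le t$. Hence, by log-convexity of the gamma function,
\[
 \tfrac12\E|S_1-S_2|=\frac t{2n}\,\frac{\Gamma(c+\frac12)}{\sqrt\pi\,\Gamma(c+1)}
 \ge\frac{t}{2n\sqrt{\pi(c+\frac12)}}\ge\frac{\sqrt t}{5n}.
\]
This proves the lower bounds in (a). It also proves the converse statement in (b),
since (\ref{noisy}) is at trace distance $1-\varphi$ from $xx^\dagger$.

\medskip\noindent{\em The test.}
From now on all matrices are real. We identify $\K^n$ with $\R^m$. We may also
replace $\F^D$ by $\R^d$, since a mixture of complex vectors can be regarded as a
mixture of real ones without changing any probability. We write $\|\cdot\|$ and
$\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms, and
$\sigma_1\ge\sigma_2\ge\cdots$ for singular values, continued by zeros. The vectors $x$
and $y$ are uniform on the unit sphere.

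Let $R_1=1,R_2,\dots,R_\kappa$ be right multiplication by the standard units of $\K$.
These matrices are orthogonal, and $R_pR_{p'}^T$ is antisymmetric for $p\ne p'$. Let
$X$ be the $m\times\kappa$ matrix with columns $R_px$. Then $\Pi_x=XX^T$ projects onto
$x\K$, and $\E\Pi_x=1/n$. Put
\[
 h(x,y)=n|\langle x,y\rangle|^2-1=y^T(n\Pi_x-1)y .
\]
For symmetric $H,H'$ with $\tr H=0$, the fourth moments of the sphere give
\begin{equation}\label{mom}
 \E\,(y^THy)(y^TH'y)=\frac{2\tr HH'}{m(m+2)} .
\end{equation}
Let $\V$ be the space of traceless real quadratic forms on the sphere which are
invariant under $x\to xq$. The kernel $h$ is symmetric and belongs to $\V$ in each
variable. By (\ref{mom}), $\E_y\,h(x,y)f(y)=2f(x)/(m+2)$ for $f\in\V$. Thus
$\frac{m+2}2h$ is the kernel of the orthogonal projector onto $\V$. In particular,
$\E h^2=2(n-1)/(m+2)\le1$.

Give Alice $x$, and give Bob an independent Haar random orthonormal basis
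$B=(y_1,\dots,y_n)$ of $\K^n$. Define
\begin{equation}\label{wit}
 \W=\frac1n+\frac{m+2}{2n}\,\E\sum_{a=1}^n p(a|x,B)\,h(x,y_a).
\end{equation}
The value of $\E h^2$ shows that a translation of fidelity $\varphi$ has
$\W=\varphi$. We shall bound $\W$ for every translation. As $\W$ is an average over
$\lambda$, we may fix $\lambda$.

Choose $B$ at random and $a$ uniformly, and put $y=y_a$, $M=M_a^B$. Then $y$ is
uniform, $0\le M\le1$ and $\E M=1/n$. Consequently
\begin{equation}\label{M}
 \E\|M\|_2^2\le\E\tr M=\kappa\delta .
\end{equation}
Project the entries of $M$ onto $\V$, by setting
$Q(x)=\frac{m+2}2\E[M\,h(x,y)]$. Then
\begin{equation}\label{red}
 \W-\frac1n=\E\tr\rho_xQ(x)\le\Lambda:=\E\,\lm(Q(x)).
\end{equation}
For every matrix $Y$ with entries in $\V$,
\begin{equation}\label{proj}
 \E\tr MY(y)=\E\tr Q(x)Y(x).
\end{equation}
Bessel's inequality, applied to $Mu$ for each fixed vector $u$, gives
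\begin{equation}\label{bes}
 \E Q^2\le\E M^2\le\frac1n,\qquad w:=\E\|Q\|_2^2\le\kappa\delta .
\end{equation}

\medskip\noindent{\em An approximate Kramers degeneracy.}
To any symmetric $d\times d$ matrix $Q$ with entries in $\V$ we associate the
symmetric operator
\[
 T_QA=m\,\E\bigl[Q(x)A\,xx^T\bigr]
\]
on $d\times m$ matrices $A$. It is a flattening of the coefficient tensor of $Q$.
Flattenings are known to control norms of Gaussian matrix polynomials up to constant
or logarithmic factors~\cite{ban}. Here we need the exact leading constant, and more
than one singular value.

\begin{lemma}
Put $V=\E Q^2$ and $s_r=\sqrt{1+2/m}\;\sigma_r(T_Q)$. Then $s_1=\dots=s_\kappa$, and
\[
 \E\sum_r\bigl(\sigma_r(Q(x))^2-s_r^2\bigr)^2\le30\tr V^2 .
\]
\end{lemma}

\begin{proof}
Phase invariance gives $T_Q(AR_p)=(T_QA)R_p$. The matrices $AR_1,\dots,AR_\kappa$ are
mutually orthogonal and have equal norms. Every eigenvalue of $T_Q$ therefore has
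multiplicity at least $\kappa$, which proves the first claim.

Write $Q(x)=\sum x_\mu x_\nu L_{\mu\nu}$, where the matrices
$L_{\mu\nu}=L_{\nu\mu}$ are symmetric and $\sum L_{\mu\mu}=0$. Let $N$ be the
$md\times md$ matrix with blocks $L_{\mu\nu}$. If $A_\nu$ are the columns of $A$, the
fourth moments of the sphere give
\begin{equation}\label{TN}
 (T_QA)_\mu=\frac2{m+2}\sum_\nu L_{\mu\nu}A_\nu ,
 \qquad\text{that is,}\qquad T_Q=\frac{2N}{m+2}.
\end{equation}

Let $g$ be a standard Gaussian vector in $\R^m$. We use Wick products~\cite{jan}.
Products of different degrees are orthogonal, and for coefficients in a Euclidean
space
\begin{equation}\label{wick}
 \E\Bigl|\sum{:}g_{\mu_1}\cdots g_{\mu_l}{:}\;c_{\mu_1\dots\mu_l}\Bigr|^2
 \le l!\sum|c_{\mu_1\dots\mu_l}|^2,
\end{equation}
with equality for symmetric coefficients. Since the form is traceless,
$Q(g)=\sum{:}g_\mu g_\nu{:}\,L_{\mu\nu}$. Put $V_0=\sum L_{\mu\nu}^2$. Then
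\begin{equation}\label{V0}
 2V_0=\E Q(g)^2=m(m+2)V,\qquad
 \sum\|L_{\mu\nu}L_{\alpha\beta}\|_2^2=\tr V_0^2 .
\end{equation}
Let $G$ be the $md\times d$ matrix with blocks $G_\mu=\sum_\nu g_\nu L_{\mu\nu}$. In
$Q(g)^2$ the four single contractions contribute $4(G^TG-V_0)$, and the two double
contractions contribute $2V_0$. Therefore
\begin{align*}
 Q(g)^2-4G^TG&=\sum{:}g_\mu g_\nu g_\alpha g_\beta{:}\,L_{\mu\nu}L_{\alpha\beta}-2V_0,\\
 (GG^T-N^2)_{\mu\alpha}&=\sum_{\nu,\beta}{:}g_\nu g_\beta{:}\,L_{\mu\nu}L_{\beta\alpha}.
\end{align*}
By (\ref{wick}) and (\ref{V0}),
\[
 \E\|Q(g)^2-4G^TG\|_2^2\le28\tr V_0^2,\qquad \E\|GG^T-N^2\|_2^2\le2\tr V_0^2 .
\]
The matrices $G^TG$ and $GG^T$ have the same nonzero eigenvalues. By the
Hoffman--Wielandt inequality~\cite{hw}, the Euclidean distance between the ordered
spectra of two symmetric matrices is at most their Hilbert--Schmidt distance. Using it
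twice, we find
\[
 \E\sum_r\bigl(\sigma_r(Q(g))^2-4\sigma_r(N)^2\bigr)^2
 \le(\sqrt{28}+4\sqrt2)^2\tr V_0^2\le120\tr V_0^2 .
\]
Finally write $g=|g|x$, where $|g|$ is independent of $x$ and $\E|g|^4=m(m+2)$.
Average over $|g|$ by Jensen's inequality, divide by $m^2(m+2)^2$, and use (\ref{TN})
and (\ref{V0}).
\end{proof}

\noindent{\em The linear law.}
The degeneracy supplies the factor missing from the discrimination bound. If $Q$ has
$\kappa$ singular values close to $s_1$, then $w$ is at least about $\kappa s_1^2$. On
the other hand $w=\E\tr MQ$ is at most about $\kappa\delta s_1$. We now keep track of
the errors.

\begin{prop}\label{p1}
For $d\le m$, every translation has $\W\le\delta+1/n+28/\sqrt d$.
\end{prop}

\begin{proof}
Let $\xi$ be the random vector with entries $\sigma_r(Q)^2-s_r^2$, and put
$\theta=\sqrt{15/2n}$. By (\ref{bes}), $\tr V^2\le w/n$. The Lemma thus gives
$(\E|\xi|^2)^{1/2}\le2\theta\sqrt w$. Since $s_1=\dots=s_\kappa$,
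\[
 \kappa s_1^2\le\|Q\|_2^2+\sqrt\kappa\,|\xi|,\qquad
 \|Q\|^2\le\|Q\|_2^2/\kappa+|\xi| .
\]
Taking means and completing squares, we obtain
\begin{equation}\label{two}
 s_1\le\sqrt{w/\kappa}+\theta,\qquad
 \Lambda\le\E\|Q\|\le\sqrt{w/\kappa}+2\theta .
\end{equation}
Let $t=\max(s_1,\delta)$. As $(\sigma_r(Q)-t)_+\le|\xi_r|/2t$, the positive part of
$Q-t$ satisfies $\|(Q-t)_+\|_2\le|\xi|/2t$. By (\ref{proj}), (\ref{M}) and
Cauchy--Schwarz,
\[
 w=\E\tr MQ(y)\le t\kappa\delta+\E\tr M(Q(y)-t)_+
 \le t\kappa\delta+\sqrt{\kappa\delta}\;\theta\sqrt w/t .
\]
Solving for $\sqrt w$,
\[
 \sqrt{w/\kappa}\le\sqrt{t\delta}+\frac{\theta\sqrt\delta}{t}
 \le\frac{t+\delta}2+\frac{\theta}{\sqrt\delta}.
\]
The first inequality of (\ref{two}) now gives
$(t-\delta)/2\le\theta/\sqrt\delta+\theta$, which is also trivially true if
$t=\delta$. The second gives $\Lambda\le\delta+5\theta/\sqrt\delta$. Since
$5\theta/\sqrt\delta\le5\sqrt{30/d}<28/\sqrt d$, the claim follows from (\ref{red}).
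\end{proof}

\noindent{\em Close to the overlapping dimension.}
Proposition~\ref{p1} still allows an exact translation to save $O(\sqrt n)$ states. To
exclude this, we show that a nearly perfect $Q$ is close to the one given by the
standard rule. For that rule the degeneracy is exact, so the error term shrinks.

\begin{prop}\label{p2}
For $d<m$, every translation has $\W\le\delta+C\sqrt{(1-\delta)/d}$.
\end{prop}

\begin{proof}
Note that $1-\delta\ge1/m$. If $1-\delta$ exceeds a fixed positive constant,
Proposition~\ref{p1} suffices. We may therefore assume that $1-\delta$, and with it
$1/m$, is below a small absolute constant. We may also assume $\Lambda\ge\delta$. Since
$1/n\le4\sqrt{(1-\delta)/m}$, it is enough to prove
$\Lambda\le\delta+C\sqrt{(1-\delta)/m}$.

For a $d\times m$ matrix $A$, define
\[
 Z=AX,\qquad \Gamma=Z^TZ,\qquad Y=ZZ^T-AA^T/n .
\]
The entries of $Y$ lie in $\V$. Phase invariance, (\ref{proj}) and $M\ge0$ give
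\begin{equation}\label{form}
 \tr A^TT_QA=n\,\E\tr QY=n\,\E\tr MY(y)\ge-\|A\|_2^2/n .
\end{equation}
Thus $T_Q\ge-1/n$. The Lemma gives $\delta^2\le\E\|Q\|^2\le s_1^2+\sqrt{120/n}$. Hence
the largest eigenvalue $s$ of $T_Q$ is $\|T_Q\|$, and
\[
 \zeta:=(1-s)_++1/m
\]
is as small as we please. In particular $s\ge1/2$ and $\zeta\le1$. Fix $A$ with
$T_QA=sA$ and $\|A\|_2^2=m$, so that $\|A\|\ge1$. By phase invariance,
\begin{equation}\label{eig}
 \E\,[Q(x)A\Pi_x]=sA/n .
\end{equation}

{\em Step 1: $A$ is almost an isometry.}
The matrix $H=A^TA-1$ is traceless, and $\|H\|_2^2\le m(\|A\|^2-1)$. The entries of
$\Gamma-1$ are the forms $x^TR_p^THR_{p'}x$, all of which are traceless. Thus
$\E\Gamma=1$ and, by (\ref{mom}),
\begin{equation}\label{om}
 \omega^2:=\E\|\Gamma-1\|_2^2\le2\kappa^2(\|A\|^2-1)/m .
\end{equation}
Choose unit vectors with $u^TAv=\|A\|$. We have $\E|\Pi_xv|^2=1/n$ and
$\E|\Pi_xv|^4=(1+\E h^2)/n^2\le2/n^2$. Therefore
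\[
 \E|A\Pi_xv|^2=\E\,(X^Tv)^T\Gamma(X^Tv)\le(1+\sqrt2\,\omega)/n .
\]
By (\ref{eig}), $s\|A\|/n=\E\,(Qu)^T(A\Pi_xv)$. Cauchy--Schwarz and (\ref{bes}) give
$s^2\|A\|^2\le1+\sqrt2\,\omega$. Together with (\ref{om}) this yields
\[
 \|A\|^2-1\lesssim(1-s)_++\sqrt{(\|A\|^2-1)/m}.
\]
It follows that
\begin{equation}\label{s1}
 \|A\|^2-1\lesssim\zeta,\qquad \omega^2\lesssim\zeta/m .
\end{equation}

{\em Step 2: a bound on $s$.}
The equalities in (\ref{form}) give $\kappa s=\E\tr QY\le\E\tr MZZ^T$, with $Z$
evaluated at $y$ in the last expression. The nonzero eigenvalues of $ZZ^T$ are those
of $\Gamma$, so $\|(ZZ^T-1)_+\|_2\le\|\Gamma-1\|_2$. By (\ref{M}),
$\kappa s\le\kappa\delta+\sqrt{\kappa\delta}\,\omega$. Hence
\begin{equation}\label{s2}
 s\le\delta+\omega\lesssim1 .
\end{equation}

{\em Step 3: the remainder $\Delta=Q-sY$ is small.}
Since $Y$ is $ZZ^T$ minus its mean, $\E\|Y\|_2^2\le\E\tr\Gamma^2=\kappa+\omega^2$.
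Using $w\le\kappa$ and $\E\tr QY=\kappa s$, we find
\begin{equation}\label{s3}
 \E\|\Delta\|_2^2\le\kappa(1-s^2)+s^2\omega^2\lesssim\zeta .
\end{equation}
Also $\E Y^2\le\E(ZZ^T)^2\le\|A\|^4/n$. Thus
$\E\Delta^2\le2\E Q^2+2s^2\E Y^2\le C/m$, and $\tr(\E\Delta^2)^2\lesssim\zeta/m$.

Apply the Lemma to $\Delta$, and call its first constant $s'$. We get
$\E(\|\Delta\|^2-s'^2)^2\lesssim\zeta/m$, so $s'^2\lesssim\zeta$ by (\ref{s3}). For
small $\zeta$ we have $s'\le s/2$, and therefore
\begin{equation}\label{s3b}
 \E\,(\|\Delta\|-s/2)_+\le\frac1s\,\E\bigl|\|\Delta\|^2-s'^2\bigr|
 \lesssim\sqrt{\zeta/m}.
\end{equation}

{\em Step 4: $\Delta$ is much smaller on the range of $Z$.}
Write $\Delta(x)=\sum x_\mu x_\nu\Delta_{\mu\nu}$ as in the Lemma. By (\ref{TN}), the
Wick expansion of $\Delta(g)Ag$ is
\[
 \Delta(g)Ag=\sum{:}g_\mu g_\nu g_\alpha{:}\,\Delta_{\mu\nu}A_\alpha
 +(m+2)(T_\Delta A)\,g .
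\]
By (\ref{wick}) and (\ref{V0}), the first term has mean square at most
\[
 6\|A\|^2\sum\|\Delta_{\mu\nu}\|_2^2=3m(m+2)\|A\|^2\,\E\|\Delta(x)\|_2^2 .
\]
Dividing by $\E|g|^6=m(m+2)(m+4)$ gives
\begin{equation}\label{s4a}
 \E|\Delta(x)Ax|^2\le\frac{3\|A\|^2\,\E\|\Delta\|_2^2+\|T_\Delta A\|_2^2}{m}.
\end{equation}
Since $T_QA=sA$, we have $T_\Delta A=sm\,\E[(Ax-YAx)x^T]$. The functions
$\sqrt m\,x_\mu$ are orthonormal, so Bessel's inequality gives
$\|T_\Delta A\|_2^2/m\le s^2\,\E|Ax-YAx|^2$. Now $Ax=Ze$, where $e=(1,0,\dots,0)^T$, and
\[
 YAx-Ax=Z(\Gamma-1)e-AA^TAx/n .
\]
By (\ref{s1}) this vector has mean square at most $C(\omega^2+m^{-2})\lesssim\zeta/m$.
Insert this and (\ref{s3}) in (\ref{s4a}). Phase invariance then gives
\begin{equation}\label{s4}
 \E\|\Delta Z\|_2^2=\kappa\,\E|\Delta(x)Ax|^2\lesssim\zeta/m .
\end{equation}

{\em Step 5: the largest eigenvalue.}
We have $Q\le sZZ^T+\Delta$. Let $\mu$ be the largest eigenvalue of the right side,
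with unit eigenvector $u$. Multiplying the eigenvalue equation by $Z^T$, and then by
$u^T$, gives
\[
 (\mu-s\|\Gamma\|)\,|Z^Tu|\le\|\Delta Z\|,\qquad \mu\le s|Z^Tu|^2+\|\Delta\| .
\]
Use the first inequality if $|Z^Tu|^2\ge1/2$, and the second otherwise. In both cases
\[
 \lm(Q)\le s+s\|\Gamma-1\|+\sqrt2\,\|\Delta Z\|+(\|\Delta\|-s/2)_+ .
\]
Taking means and using (\ref{s1}), (\ref{s3b}) and (\ref{s4}), we obtain
$\Lambda\le s+C\sqrt{\zeta/m}$. Since $\Lambda\ge\delta$, it follows that
\[
 \zeta\le1-\delta+1/m+C\sqrt{\zeta/m},
\]
and hence $\zeta\lesssim1-\delta$. Finally (\ref{s2}) gives
$\Lambda\le\delta+C\sqrt{\zeta/m}\le\delta+C\sqrt{(1-\delta)/m}$.
\end{proof}

Propositions~\ref{p1} and~\ref{p2} complete the proof of (a).

\medskip\noindent{\em Arbitrary errors.}
Put $\tau=n|\langle x,y\rangle|^2$. For $g=|g|x$, the mean of $|\Pi_yg|^2/\kappa$ over
$|g|$ is $\tau$. Jensen's inequality and the $\chi^2$ law of $|\Pi_yg|^2$ give
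\begin{equation}\label{tail}
 \E\,e^{\tau/2}\le(1-1/\kappa)^{-\kappa/2}\le2 .
\end{equation}
The true probabilities are $\tau_a/n$, where $\tau_a=n|\langle x,y_a\rangle|^2$. If
the mean total variation error is at most $\varepsilon$, then for every $t\ge0$
\[
 1-\W=\frac{m+2}{2n}\,\E\sum_a\Bigl(\frac{\tau_a}n-p(a|x,B)\Bigr)\tau_a
 \lesssim\varepsilon t+\E\,[\tau^2 1_{\tau>t}]\lesssim\varepsilon t+e^{-t/4}.
\]
Choose $t=4\log(1/\varepsilon)$; for $\varepsilon=0$ we simply have $\W=1$. If
$\delta\ge1/4$, Proposition~\ref{p2} gives
\[
 1-\delta\lesssim\varepsilon\log(e/\varepsilon)+\sqrt{(1-\delta)/m},
 \qquad\text{so}\qquad
 1-\delta\lesssim\varepsilon\log(e/\varepsilon)+1/m .
\]
If $\delta<1/4$, enlarge the real dimension to $\lceil m/4\rceil\le m/2$. The same
argument gives $1\lesssim\varepsilon\log(e/\varepsilon)+1/m$, and the conclusion again
holds. This proves (b).

\medskip\noindent{\em Classical assistance.}
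Suppose that Alice also sends a label $\ell\in\{1,\dots,2^b\}$, on which Bob's
measurement may depend. Each label has its own $M_\ell$, $Q_\ell$ and $\Lambda_\ell$,
and (\ref{red}) becomes
\[
 \W\le\frac1n+\E\max_\ell\lm(Q_\ell(x)).
\]
Put $\eta=\sqrt{(b+\log n)\log n/n}$. We may assume $\eta\le1$, since otherwise (c) is
trivial. Let $\beta=2n/(m+2)$, which lies in $[2/5,1]$, and define
\[
 F_\ell(x)^2=1+\beta\lm(Q_\ell(x))
 =\max_{|u|=1}\E\bigl[(n\,u^TM_\ell u)\;n|\Pi_yx|^2\bigr].
\]
The last expression extends $F_\ell$ to a seminorm on $\R^m$. The factor
$n\,u^TM_\ell u$ is a probability density bounded by $n$. Jensen's inequality and
(\ref{tail}) therefore give $F_\ell^2\le2\log(2n)$ on the sphere. So $F_\ell$ is
Lipschitz with constant $\sqrt{2\log(2n)}$.

We use Gaussian concentration in the following form: an $L$-Lipschitz function $F$
satisfies $\E\,e^{t(F(g)-\E F(g))}\le e^{t^2L^2/2}$~\cite[Theorem 5.5]{blm}. Average
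over $|g|$ by Jensen's inequality, and use $(\E|g|)^2\ge m-1$. Chernoff's bound then
gives, on the sphere,
\[
 \Pr\{F_\ell-\E F_\ell>t\}\le e^{-t^2/2\sigma^2},\qquad
 \sigma^2=\frac{2\log(2n)}{m-1}.
\]
Let $\E'$ be the mean under any law on the sphere with density at most $n$. A union
bound and integration of the tail give
\[
 \E'\max_\ell(F_\ell-\E F_\ell)_+^2\le2\sigma^2\bigl(1+\log(2^bn)\bigr)\lesssim\eta^2 .
\]
Moreover $(\E F_\ell)^2\le1+\beta\Lambda_\ell\le3$, by (\ref{bes}). Hence
\begin{equation}\label{conc}
 \E'\max_\ell\lm(Q_\ell)\le\max_\ell\Lambda_\ell+C\eta .
\end{equation}

Apply (\ref{conc}) first to a single label, with the law of $y$ weighted by
$\tr M/\kappa\delta\le n$. This gives $w=\E\tr MQ(y)\le\kappa\delta(\Lambda+C\eta)$. By
(\ref{two}),
\[
 \Lambda\le\sqrt{\delta(\Lambda+C\eta)}+2\theta
 \le\tfrac12(\delta+\Lambda+C\eta)+2\theta .
\]
Thus $\Lambda_\ell\le\delta+C\eta$ for every $\ell$. A second application of
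(\ref{conc}), to all labels and the uniform law, proves (c). Taking $b=0$ shows that
$\varphi_{\max}=\delta+o(1)$ uniformly in $d<m$, as stated in the table.

The range $b=o(n/\log n)$ is best possible up to the logarithm. Alice can name the
point nearest to $Ux$ in an $\varepsilon$-net of the sphere, which needs at most
$(3/\varepsilon)^m$ points. The averaging argument used for (\ref{fid}) gives fidelity
at least $1-\varepsilon^2$, with $O(n\log(3/\varepsilon))$ bits and no quantum message.
Randomly rotated codebooks of this kind are studied in Ref.~\cite{sve}.

We close the section by noting that finitely many settings are enough. Divide the
sphere and the set of bases into finitely many small cells, and keep one
representative from each. Any strategy for these inputs extends to a piecewise
constant translation. Our bounds on $\W$ therefore hold for the finite linear test
that results. As the cells shrink, the value of this test on statistics of fidelity
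$\varphi$ tends to $\varphi$.

\section{Conclusions}

The overlapping rules were devised to fit an odd number of complex states into a
quaternionic space, and their price was a scalar. With the quaternionic geometry this
price disappears. The odd dimensional space (\ref{over}) contains a representative of
every quaternionic state, and it reproduces every measurement.

Very little more can be saved. No translation, however nonlinear and with however
much shared randomness, is exact with more than a bounded number of states removed. If
a fixed fraction of the $2n$ states is removed, the same fraction of the fidelity is
lost, up to a term of exact order $n^{-1/2}$. For example, with $D=n=2^{12}$ the
discrimination bound says nothing, whereas (\ref{main}) limits a complex translation
of QQM to fidelity below $0.81$. De Leo and Rotelli had the impression that
quaternions favour pairs of states~\cite{odd}. The Lemma gives this impression an
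operational form, since the phase freedom of the original theory reappears as an
approximate degeneracy inside every translation.

Some limits of these results should be stated. Compression does not preserve products
of operators, so in our constructions any time evolution must be included in the
preparation or in the measurement. The upper bounds apply all the more to translations
which must also reproduce the dynamics step by step. We have not determined the
additive constant in (b), and so we do not prove that $2n-1$ itself is minimal in the
presence of shared randomness. Nor do we know whether the logarithms in (b) and (c)
are needed. Finally, our constants make the test useful only in large dimensions, and
a version with few settings would be needed for an experiment.

\end{document}
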